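# A short scalar proof of the existence of doubly periodic water waves on Beltrami flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lokharu, Seth and Wahlén constructed small doubly periodic gravity-capillary waves whose relative velocity is a Beltrami field, and classified all nearby solutions. We give a short proof of their theorem, with the same hypotheses, function spaces and conclusions. Integration along vertical lines shows that every Beltrami field in the fluid that is tangent to the bed is a laminar flow plus a field generated by one scalar potential. The problem then becomes a lower-order modification of the irrotational one. No div–curl theory, Dirichlet–Neumann operator or Fourier multiplier theorem is needed.

## 1. Introduction

### The problem

Fix $g,\sigma,d>0$, $\alpha\in\mathbb R$ and $\gamma\in(0,1)$. Let $\lambda_1,\lambda_2$ generate a lattice $\Lambda\subset\mathbb R^2$. Let $k_1,k_2$ generate the dual lattice $\Lambda'$, with $k_j\cdot\lambda_l=2\pi\delta_{jl}$. Put
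$$\mathbb T=\mathbb R^2/\Lambda,\qquad \Omega_\eta=\{(x,z)\in\mathbb T\times\mathbb R:\ -d<z<\eta(x)\}.$$
We write $u=(u_h,u_3)$ and $\nabla=(\nabla_h,\partial_z)$. Horizontal vectors are identified with complex numbers, so multiplication by $i$ is rotation through $\pi/2$. A dot always denotes the real scalar product. The *laminar flows* are
$$U_c=(e^{-i\alpha z}c,\,0),\qquad c\in\mathbb R^2.$$

The water wave problem [10, (1.6)] for $(u,\eta,c)$ is
$$\nabla\times u=\alpha u,\quad \nabla\cdot u=0\ \text{ in }\Omega_\eta,\qquad u_3=0\ \text{ on }z=-d,\tag{1a}$$
$$\int_{\Omega_\eta}(u-U_c)_h=0,\tag{1b}$$
$$u_3-u_h\cdot\nabla\eta=0\quad\text{on }z=\eta,\tag{1c}$$
$$\tfrac12|u|^2-\tfrac12|c|^2+g\eta-\sigma\nabla\cdot\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}=0\quad\text{on }z=\eta.\tag{1d}$$
Here $\eta\in C^{2,\gamma}(\mathbb T)$ is even, and $u\in C^{1,\gamma}(\overline{\Omega_\eta})$ is *symmetric*: $u_h$ is even and $u_3$ is odd in $x$. The trivial solutions are $(U_c,0,c)$.

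We identify a function on $\Omega_\eta$ with its pull-back to $\Omega_0$ under
$$T_\eta(x,z)=\big(x,\ z+(1+z/d)\eta(x)\big).$$
Vector fields are pulled back component by component. Norms, neighbourhoods and analytic dependence always refer to the pull-back.

For $k\in\Lambda'$, let $s_k$ solve
$$s_k''=(|k|^2-\alpha^2)s_k,\qquad s_k(-d)=0,\quad s_k'(-d)=1.$$
Then $s_k(0)=0$ exactly when $\sqrt{\alpha^2-|k|^2}$ is a positive integer multiple of $\pi/d$. For $k\ne0$ with $s_k(0)\neq0$, the dispersion function [10, (3.3)] is
$$\rho(c,k)=g+\sigma|k|^2-\frac{(c\cdot k)^2}{|k|^2}\,\frac{s_k'(0)}{s_k(0)}+\alpha\,\frac{(c\cdot k)(c\cdot ik)}{|k|^2}.$$
We also set $\rho(c,0)=g$.

**Theorem** (Lokharu–Seth–Wahlén [10, Theorem 4.1]). *Let $c^\star\in\mathbb R^2$, and assume that*

*(i) $s_k(0)\ne0$ for all $k\in\Lambda'$;*

*(ii) the zeros of $\rho(c^\star,\cdot)$ in $\Lambda'$ are exactly $\pm k_1,\pm k_2$;*

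*(iii) $\nabla_c\rho(c^\star,k_1)$ and $\nabla_c\rho(c^\star,k_2)$ are linearly independent.*

*Then the following hold.*

*(a) There is a family of solutions $(u(t),\eta(t),c(t))$ of (1), analytic in $t=(t_1,t_2)$ near $0$, with*
$$\eta(t)=t_1\cos(k_1\cdot x)+t_2\cos(k_2\cdot x)+O(|t|^2),\qquad c(t)=c^\star+O(|t|^2).$$

*(b) Every non-trivial solution near $(U_{c^\star},0,c^\star)$ belongs to this family or to one of two further two-parameter families of solutions, $\mathcal S_1$ and $\mathcal S_2$.*

*(c) The solutions in $\mathcal S_j$ are 2½-dimensional: they depend on $x$ only through $k_j\cdot x$. They form curves bifurcating from the laminar flows $U_{c^0}$ with $c^0$ near $c^\star$ and $\rho(c^0,k_j)=0$. For $c^0\ne c^\star$, the kernel of the linearisation is one-dimensional and the bifurcation is simple.*

In [10] the theorem is written in terms of a shifted velocity $v$. Section 6 gives the change of variables.

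### Earlier proofs

The original proof [10] solves a div–curl system for the velocity, reduces (1) to a nonlocal equation for $\eta$, and applies a Lyapunov–Schmidt reduction. Seth [12] extends this scheme to several fluid layers and isolates the last step as an abstract bifurcation theorem.

Groves, Nilsson, Pasquali and Wahlén [8] recover the existence result from a study of the generalised Dirichlet–Neumann operator of Groves and Horn [7]. Most recently, Hilder, To and Wahlén [9] reprove the local theorem on the way to a global one. They avoid the reduction to the surface by using Schauder theory for div–curl systems, an "identity plus compact" formulation and Seth's abstract theorem.

Each of these proofs needs a solvability theory for a vector boundary value problem.

### What is new

We replace that theory by an explicit formula (Lemma 1), proved with ordinary differential equations alone. It turns (1) into a problem for two scalar functions, with no loss of solutions or of regularity. The linearised scalar problem is triangular up to compact terms.

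| Step in [10] | Here |
|---|---|
| Transformation of the curl and corrective changes of unknown (§2.2) | The scalar chain rule; the linearisation is read off |
| Solvability of the div–curl system (Lemma 2.2) | Integration along vertical lines |
| Solution operator for the velocity and reduction to the surface (Theorem 2.1) | Not needed |
| Fourier multipliers on Hölder spaces (Lemma 4.4) | Not needed |
| Second-order expansion of the nonlinearity (Lemma 4.6) | A parity argument |

The same proof also allows hypothesis (i) to be weakened (Section 6).

Generating Beltrami fields from solutions of the Helmholtz equation is an idea of Chandrasekhar and Kendall [2], and its Cartesian form is standard in solar physics; see for example [11]. Completeness of potential representations on domains convex in one direction is a classical theme in elasticity [4]. To my knowledge, such a representation has not been used for problem (1) before.

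The final bifurcation argument uses standard ideas. As in [10, 12], we divide the reduced equations by the amplitudes and use invariant subspaces. We justify the division by the usual $\mathbb Z_2\times\mathbb Z_2$ symmetry argument [6]. No lemma from [7–10, 12] is used.

## 2. Standard tools

We use three textbook results.

**(I) The analytic implicit function theorem** [1, §4.5]. Suppose an analytic map between Banach spaces vanishes at a point, and its derivative in the unknown is an isomorphism there. Then its nearby zeros form the graph of an analytic function of the remaining variables. We also use the equivalent inverse function theorem.

**(F) The Fredholm alternative.** The sum of an isomorphism and a compact operator is Fredholm of index zero. In particular, it is an isomorphism if it is injective.

**(S) Scalar Schauder theory** on the flat torus and slab [5, Chapter 6]. The following maps are isomorphisms:
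$$g-\sigma\Delta:\ C^{2,\gamma}(\mathbb T)\to C^{0,\gamma}(\mathbb T),$$
$$\phi\mapsto(\Delta\phi-\phi,\ \phi_z|_{z=0},\ \phi_z|_{z=-d}):\ C^{2,\gamma}(\overline{\Omega_0})\to C^{0,\gamma}(\overline{\Omega_0})\times C^{1,\gamma}(\mathbb T)^2.$$
By uniqueness, their inverses preserve parity in $x$ and invariance under any horizontal translation.

From now on $\eta$ is even and small in $C^{2,\gamma}$, and constants are uniform in $\eta$. Put $J=1+\eta/d$. Under pull-back by $T_\eta$,
$$\partial_z\to \frac1J\partial_z,\qquad \nabla_h\to\nabla_h-\frac{1+z/d}{J}\,\nabla\eta\,\partial_z,\qquad \int_{-d}^z\to J\int_{-d}^z,\qquad z\to z+(1+z/d)\eta.\tag{2}$$
Hölder spaces are Banach algebras. Hence the following are bounded operators depending analytically on $\eta$:

- differentiation $C^{m,\gamma}\to C^{m-1,\gamma}$, for $m=1,2$;
- vertical integration, and multiplication by $e^{\pm i\alpha z}$, on $C^{m,\gamma}$, for $m\le2$.

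The integrating factor $e^{\pm i\alpha z}$ therefore gives the following fact.

**(O)** If $(\partial_z\pm i\alpha)q=p$ in $\Omega_\eta$ and $q|_{z=-d}=q_0$, with $p,q_0\in C^{1,\gamma}$, then $q\in C^{1,\gamma}$ and $\|q\|_{1,\gamma}\le C(\|p\|_{1,\gamma}+\|q_0\|_{1,\gamma})$.

## 3. A scalar potential

Let $P$ be the space of real $\phi\in C^{2,\gamma}(\overline{\Omega_\eta})$ that are odd in $x$ and satisfy $\phi_z=0$ on $z=-d$. After pull-back, $P$ does not depend on $\eta$. For $\phi\in P$ put
$$\psi=\int_{-d}^z\phi,\qquad V\phi=\nabla\phi+\alpha\nabla\psi\times e_3+\alpha^2\psi\,e_3.\tag{3}$$
In complex notation,
$$V\phi=\big((\partial_z-i\alpha)\nabla_h\psi,\ \ \psi_{zz}+\alpha^2\psi\big).\tag{4}$$
For $\alpha=0$, the function $\phi$ is the usual velocity potential.

**Lemma 1.** *The symmetric $C^{1,\gamma}$ solutions of (1a) are exactly the fields*
$$u=U_b+V\phi,\qquad b\in\mathbb R^2,\quad\phi\in P,\quad \Delta\phi+\alpha^2\phi=0.$$
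*The pair $(b,\phi)$ is determined by $u$, and $\|\phi\|_{2,\gamma}\le C\|u\|_{1,\gamma}$.*

*Proof.* For $\phi\in P$, the field $V\phi$ is symmetric, of class $C^{1,\gamma}$ and tangent to the bed. From (3) and $\nabla\times(\nabla\psi\times e_3)=\nabla\psi_z-(\Delta\psi) e_3$ we get
$$\nabla\cdot V\phi=\Delta\phi+\alpha^2\phi,\qquad \nabla\times V\phi-\alpha V\phi=-\alpha(\Delta\psi+\alpha^2\psi)e_3.\tag{5}$$
Since $\phi_z=0$ on the bed,
$$\Delta\psi+\alpha^2\psi=\int_{-d}^z(\Delta\phi+\alpha^2\phi).\tag{6}$$
So all the stated fields solve (1a).

Conversely, let $u$ be a symmetric $C^{1,\gamma}$ solution of (1a). On the bed, $\partial_1u_2-\partial_2u_1=\alpha u_3=0$. Thus the even periodic field $u_h(\cdot,-d)$ is a constant plus a gradient:
$$u_h(\cdot,-d)=e^{i\alpha d}b+\nabla_h f,$$
for a unique $b\in\mathbb R^2$ and a unique odd $f\in C^{2,\gamma}(\mathbb T)$. On each vertical line, solve
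$$\psi_{zz}+\alpha^2\psi=u_3,\qquad \psi=0,\quad\psi_z=f\quad\text{at }z=-d,\tag{7}$$
and set $\phi=\psi_z$. By (4), these choices are forced, which proves uniqueness.

The function $\phi$ is odd, and $\phi_z=0$ on the bed. Since $\partial_z^2+\alpha^2=(\partial_z+i\alpha)(\partial_z-i\alpha)$, two applications of (O) give $\psi,\phi\in C^{1,\gamma}$.

The horizontal part of $\nabla\times u=\alpha u$ reads $(\partial_z+i\alpha)u_h=\nabla_hu_3$. Differentiating (7) in $x$, we see that both sides of
$$(\partial_z-i\alpha)\nabla_h\psi=u_h-e^{-i\alpha z}b\tag{8}$$
solve $(\partial_z+i\alpha)q=\nabla_hu_3$ with $q=\nabla_hf$ on the bed. Hence (8) holds. By (4), equations (7) and (8) say that $u=U_b+V\phi$.

Now (O), applied to (8), gives $\nabla_h\psi\in C^{1,\gamma}$. Therefore
$$\nabla\phi=u-U_b-\alpha\nabla\psi\times e_3-\alpha^2\psi e_3\in C^{1,\gamma},$$
so $\phi\in P$. Each step is a uniformly bounded linear operation on $u$, which gives the estimate. Finally, $\Delta\phi+\alpha^2\phi=\nabla\cdot u=0$ by (5). ∎

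## 4. The scalar problem

For $u=U_b+V\phi$, condition (1b) says that
$$b=c-\frac{\int_{\Omega_\eta}(V\phi)_h}{\int_{\Omega_\eta}e^{-i\alpha z}}.\tag{9}$$
The denominator is non-zero for small $\eta$, because (i) with $k=0$ excludes $\alpha d\in2\pi\mathbb Z\setminus\{0\}$. The numerator is linear in $\phi$. It vanishes when $\eta=0$, because $(V\phi)_h$ consists of horizontal derivatives. Thus $b=c+O(\|\eta\|\,\|\phi\|)$.

With subscripts $e$ and $o$ for even and odd in $x$, let
$$X=P\times C_e^{2,\gamma}(\mathbb T),\qquad Y=C_o^{0,\gamma}(\overline{\Omega_0})\times C_o^{1,\gamma}(\mathbb T)\times C_e^{0,\gamma}(\mathbb T).$$
For small $w=(\phi,\eta)\in X$ and $c\in\mathbb R^2$, put $u=U_b+V\phi$ with $b$ given by (9). Define
$$F(w,c)=\big(\Delta\phi+\alpha^2\phi,\ \text{left side of (1c)},\ \text{left side of (1d)}\big)\in Y,$$
where the first entry is computed in $\Omega_\eta$ and pulled back. By (2), both $u$ and $F$ are analytic in $(w,c)$. Also $F(0,c)=0$.

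By Lemma 1, every zero of $F$ gives a solution of (1). Conversely, every solution near $(U_{c^\star},0,c^\star)$ comes from a zero of $F$ near $(0,c^\star)$. Indeed, $u-U_{c^\star}$ is small and has the same potential $\phi$ as $u$, so $\phi$ is small. It therefore suffices to find the zeros of $F$ near $(0,c^\star)$.

### The linearisation

Let $L_c=D_wF(0,c)$. In a term that is linear in $\phi$, the dependence on $\eta$ contributes only at second order, so we may set $\eta=0$ there. We may also replace $b$ by $c$. Since $|U_c|=|c|$ at every height,
$$L_c(\phi,\eta)=\begin{pmatrix}\Delta\phi+\alpha^2\phi\\ (\phi_z+\alpha^2\psi)|_{z=0}-c\cdot\nabla\eta\\ c\cdot(\nabla_h\phi-i\alpha\nabla_h\psi)|_{z=0}+g\eta-\sigma\Delta\eta\end{pmatrix},$$
where all operations are now those of the flat slab $\Omega_0$.

Compare this with
$$(\phi,\eta)\mapsto\big(\Delta\phi-\phi,\ \ \phi_z|_{z=0}-c\cdot\nabla\eta,\ \ g\eta-\sigma\Delta\eta\big).\tag{10}$$
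By (S), the map (10) is an isomorphism $X\to Y$: solve first for $\eta$, then for $\phi$. The difference between $L_c$ and (10) is bounded into $C^{2,\gamma}\times C^{2,\gamma}\times C^{1,\gamma}$, hence compact into $Y$. So **$L_c$ is an isomorphism plus a compact operator.**

For an even function $f$ on $\mathbb T$, write $f_k=\frac2{|\mathbb T|}\int_{\mathbb T}f\cos(k\cdot x)\,dx$.

**Lemma 2.** *Suppose that $L_c(\phi,\eta)=(0,0,f)$. Then $f_k=\rho(c,k)\eta_k$ for all $k\in\Lambda'$. If moreover $\eta=0$, then $\phi=0$.*

*Proof.* Averaging the third equation gives $f_0=g\eta_0$. Let $k\ne0$. By (6), $\Delta\psi+\alpha^2\psi=0$, and $\psi$ vanishes on the bed. So the coefficient of $\sin(k\cdot x)$ in the odd function $\psi$ is $a_ks_k(z)$ for some $a_k\in\mathbb R$. The second and third equations become
$$\begin{aligned}|k|^2s_k(0)\,a_k+(c\cdot k)\,\eta_k&=0,\\ \big[(c\cdot k)s_k'(0)-\alpha(c\cdot ik)s_k(0)\big]a_k+(g+\sigma|k|^2)\,\eta_k&=f_k.\end{aligned}\tag{11}$$
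By (i), the first line determines $a_k$ from $\eta_k$. Substituting in the second gives $f_k=\rho(c,k)\eta_k$. If $\eta=0$, then every $a_k$ vanishes, so $\psi=0$ and $\phi=0$. ∎

## 5. Proof of the theorem

### Step 1. Prescribe the two amplitudes

Let $y_j=(0,0,\cos(k_j\cdot x))\in Y$. Given $(t,c)$, consider the system
$$F(w,c)=\mu_1y_1+\mu_2y_2,\qquad \eta_{k_1}=t_1,\quad\eta_{k_2}=t_2\tag{12}$$
for $(w,\mu)\in X\times\mathbb R^2$. Its derivative in $(w,\mu)$ at the origin is
$$A_c(w,\mu)=(L_cw-\mu_1y_1-\mu_2y_2,\ \eta_{k_1},\ \eta_{k_2}).$$
This differs from $(w,\mu)\mapsto(L_cw,\mu)$ by an operator of finite rank, so it is an isomorphism plus a compact operator.

Suppose that $A_{c^\star}(w,\mu)=0$. Then $\eta_{k_1}=\eta_{k_2}=0$, so Lemma 2 gives $\mu=0$. Lemma 2 and (ii) then give $\eta=0$ and $\phi=0$. By (F), $A_{c^\star}$ is an isomorphism.

By (I), system (12) has a unique small solution $w(t,c)$, $\mu(t,c)$, analytic near $(0,c^\star)$. It vanishes at $t=0$. The zeros of $F$ near $(0,c^\star)$ are exactly the points $(w(t,c),c)$ with $\mu(t,c)=0$.

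Put $w_j(c)=\partial_{t_j}w(0,c)$. Differentiating (12) at $t=0$ shows that $L_cw_j=\sum_l\partial_{t_j}\mu_l(0,c)\,y_l$, and that the surface component of $w_j$ has coefficient $\delta_{jl}$ at $k_l$. Lemma 2 now yields
$$\partial_{t_j}\mu_l(0,c)=\rho(c,k_j)\delta_{jl},\qquad L_cw_j(c)=\rho(c,k_j)y_j.\tag{13}$$
By Lemma 2 and (ii), the surface component of $w_j(c^\star)$ is exactly $\cos(k_j\cdot x)$.

### Step 2. Use the half-period translations

Translation by $\lambda_j/2$ preserves parity, since $\lambda_j/2=-\lambda_j/2$ in $\mathbb T$. It acts isometrically on $X$ and $Y$ and commutes with $F$. It changes the sign of $\cos(k_j\cdot x)$ and fixes the other cosine.

By uniqueness in (12), $\mu_j$ is therefore odd in $t_j$ and even in the other amplitude. Together with (13), this gives
$$\mu_j(t,c)=t_j\,r_j(t,c),\qquad r_j(0,c)=\rho(c,k_j),$$
where $r_j$ is analytic and even in both $t_1$ and $t_2$.

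### Step 3. Read off the solutions

By (ii), (iii) and the inverse function theorem, $(t_1,t_2,r_1,r_2)$ are analytic coordinates on $(t,c)$-space, centred at $(0,c^\star)$. In these coordinates the equation $\mu=0$ is
$$t_1r_1=0,\qquad t_2r_2=0.$$
Its solution set is the union of four coordinate planes:
$$\{t=0\},\qquad\{r=0\},\qquad \mathcal S_1=\{t_2=r_1=0\},\qquad \mathcal S_2=\{t_1=r_2=0\}.$$

The first plane consists of the trivial solutions. The second is the graph of an analytic function $c(t)$ with $c(0)=c^\star$. This function is even because $r$ is even in $t$, so $c(t)=c^\star+O(|t|^2)$. Consequently
$$w(t,c(t))=t_1w_1(c^\star)+t_2w_2(c^\star)+O(|t|^2).$$
This proves (a) and (b).

### Step 4. Identify the other two families

We treat $\mathcal S_1$; the argument for $\mathcal S_2$ is the same.

The map $F$, the operator (10) and its inverse all preserve the property of depending on $x$ only through $k_1\cdot x$. So Step 1 applies in the closed subspaces of such functions, with $\mu_2$ and the equation for $\eta_{k_2}$ omitted. The resulting solution solves (12) with $t_2=\mu_2=0$. By uniqueness it equals $w((t_1,0),c)$. Hence the solutions in $\mathcal S_1$ are 2½-dimensional.

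Choose $e\in\mathbb R^2$ with $e\cdot\nabla_c\rho(c^\star,k_1)\ne0$. The lines $c=c^0+\tau e$, with $c^0$ near $c^\star$ and $\rho(c^0,k_1)=0$, fill a neighbourhood of $c^\star$. On each line, the equation $r_1((t_1,0),c)=0$ determines $\tau$ as an analytic function of $t_1$ vanishing at $0$. Thus $\mathcal S_1$ is a union of curves bifurcating from the flows $U_{c^0}$.

Let $c^0\neq c^\star$. Since $c\mapsto r(0,c)$ is locally injective, $\rho(c^0,k_2)\ne0$. By Lemma 2, every element of $\ker L_{c^0}$ has $\eta_{k_2}=0$. The operator $A_{c^0}$ is invertible, being close to $A_{c^\star}$, so such an element is determined by $\eta_{k_1}$. By (13), $\ker L_{c^0}=\mathbb R\,w_1(c^0)$.

Finally, differentiate the second identity in (13) along the line. At $\tau=0$ this gives
$$(\partial_\tau L_c)\,w_1(c^0)\equiv \big(e\cdot\nabla_c\rho(c^0,k_1)\big)\,y_1\pmod{\operatorname{ran}L_{c^0}}.$$
The coefficient is non-zero, and $y_1\notin\operatorname{ran}L_{c^0}$ by Lemma 2. This is the transversality condition of Crandall and Rabinowitz [3], so the bifurcation is simple. This proves (c). ∎

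## 6. Two remarks

**The variables of [10].** Theorem 4.1 of [10] is stated for problem (2.5) of that paper. By definition, this is problem (1) written in the unknown
$$v=J\,(DT_\eta)^{-1}(u\circ T_\eta)-U_c-W(\eta,c).$$
Here $W$ is the explicit $C^{1,\gamma}$ field denoted there by $\boldsymbol w^\eta+\tilde{\boldsymbol U}^\eta$. It is analytic in $(\eta,c)$ and vanishes for $\eta=0$.

The map $(u,\eta,c)\mapsto(v,\eta,c)$ is affine in $u$, is analytic with an analytic inverse, and sends $(U_c,0,c)$ to $(0,0,c)$. So our statement gives theirs, with $(\delta_1,\delta_2)=c(t)-c^\star$. By Lemma 1 on $\Omega_0$, the map $(\phi,\eta)\mapsto(V\phi,\eta)$ identifies $\ker L_c$ with the solution space of their linearised problem (3.1).

**Weakening the non-resonance condition.** Remark 4.3 of [10] suggests that (i) may be stronger than necessary. The proof above shows that it can be replaced by the following three conditions:

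- $\alpha d\notin2\pi\mathbb Z\setminus\{0\}$;
- $s_{k_1}(0)\ne0$ and $s_{k_2}(0)\ne0$;
- $c^\star\cdot k\ne0$ for every $k\in\Lambda'\setminus\{0\}$ with $s_k(0)=0$.

Hypothesis (ii) then refers to those $k$ for which $\rho$ is defined.

Indeed, (i) was used only in (9) and (11), and the first condition suffices for (9). There are finitely many $k\neq0$ with $s_k(0)=0$. For each of them $s_k'(0)\ne0$, and $c\cdot k\ne0$ when $c$ is near $c^\star$. So if $f_k=0$, system (11) gives first $\eta_k=0$ and then $a_k=0$. Lemma 2 was applied only with $f$ in the span of $\cos(k_1\cdot x)$ and $\cos(k_2\cdot x)$. These additional modes therefore vanish in every application, and the proof is unchanged.

## References

1. B. Buffoni and J. Toland, *Analytic Theory of Global Bifurcation: An Introduction*, Princeton University Press, 2003.
2. S. Chandrasekhar and P. C. Kendall, On force-free magnetic fields, *Astrophys. J.* 126 (1957), 457–460.
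3. M. G. Crandall and P. H. Rabinowitz, Bifurcation from simple eigenvalues, *J. Funct. Anal.* 8 (1971), 321–340.
4. R. A. Eubanks and E. Sternberg, On the completeness of the Boussinesq–Papkovich stress functions, *J. Rational Mech. Anal.* 5 (1956), 735–746.
5. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
6. M. Golubitsky and D. G. Schaeffer, *Singularities and Groups in Bifurcation Theory*, Vol. I, Springer, 1985.
7. M. D. Groves and J. Horn, A variational formulation for steady surface water waves on a Beltrami flow, arXiv:1908.09386.
8. M. D. Groves, D. Nilsson, S. Pasquali and E. Wahlén, Analytical study of a generalised Dirichlet–Neumann operator and application to three-dimensional water waves on Beltrami flows, *J. Differential Equations* 413 (2024), 129–189.
9. B. Hilder, G. To and E. Wahlén, Global bifurcation of doubly periodic gravity-capillary waves on Beltrami flows, arXiv:2607.03282.
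10. E. Lokharu, D. S. Seth and E. Wahlén, An existence theory for small-amplitude doubly periodic water waves with vorticity, *Arch. Ration. Mech. Anal.* 238 (2020), 607–637; arXiv:1908.02655.
11. N. Seehafer, Determination of constant α force-free solar magnetic fields from magnetograph data, *Solar Phys.* 58 (1978), 215–223.
12. D. S. Seth, Internal doubly periodic gravity-capillary waves with vorticity, arXiv:2302.14848.
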